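# Resonances of the Kicked Rotor at Weak Noise: A Proof and a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ruelle-Pollicott resonances of the kicked rotor have been calculated heuristically, by adding noise of strength $\sigma$, expanding for large stochasticity parameter $K$, and removing the noise at the end. Here the resulting formulas are proved for noise that vanishes as a power of $K$, for all large $K$ outside small windows around the multiples of $\pi$. If $\sigma\ge K^{-A}$ with $A<11/8$, the leading nontrivial eigenvalues of the Frobenius-Perron operator are asymptotic to the predicted square roots of Bessel functions, with the predicted multiplicities. The same holds for smooth finite truncations of the operator. The exponent $11/8$ is optimal: beyond it, a bifurcating orbit of period three produces larger eigenvalues, whose size is determined. The spectral gap and the formula for the diffusion modes hold in the wider range $A<2$.

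## I. Introduction

The aim of this paper is to determine how weak the noise may be before the analytical description of relaxation in the kicked rotor fails. The system is the map
$$J'=J+K\sin\theta,\qquad \theta'=\theta+J'+\xi \tag{1}$$
on the torus $0\le\theta<2\pi$, $0\le J<2\pi s$, with $s$ an integer. The variables $\xi$ are independent centered Gaussians of variance $\sigma^2$. The Frobenius-Perron operator on $L^2$, averaged over the noise, is denoted by $\hat U$.

Fishman and Rahav [1] argued that truncation or noise reveals resonances even in systems that are not hyperbolic. Their analytical example, based on [2], is (1). It has diffusion modes, governed by the Rechester-White coefficient [3], and fast modes. The slowest fast modes are predicted to be the largest of the roots of
$$z^4=\mu_k^2,\qquad \mu_k=J_{2k}(kK)\,e^{-\sigma^2k^2},\qquad k=1,2,\dots \tag{2}$$
(The Gaussian exponent printed in [1] is half of this one, which is immaterial for $\sigma\to0$.) Standard Bessel estimates give $|\mu_k|\le C(kK)^{-1/2}$ and, for $\sigma\le1$, $|\mu_1|+|\mu_2|\ge cK^{-1/2}$. Thus the largest roots are of order $K^{-1/4}$.

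Similar formulas were found by variational [4] and projection [5] methods, again without control of the remainders. For hyperbolic maps, noise and truncation were justified in [6,7]. For the standard map and related systems there are proofs of positive Lyapunov exponents with noise [8], of exponential mixing with various kinds of randomness [9,10], of decay of correlations over finite times [11], and of positive entropy [12]. These results do not locate the resonances of (1), and to our knowledge (2) has not been proved for any noise strength.

It will be assumed throughout that $K$ is large and that
$$|\sin K|\ge 1/\ln K,\qquad K^{-A}\le\sigma\le1. \tag{3}$$
The first condition removes a set of $K$ of density zero, containing the windows of the accelerator modes of period one. It is a version of condition (H3) of [8].

**Theorem 1 (fast modes).** *Let $s=1$ and $A<11/8$. There is $\eta>0$ such that the following holds under (3) for large $K$. The eigenvalue $1$ of $\hat U$ is simple. There is a partial one-to-one pairing of the other eigenvalues with the roots (2), both counted with algebraic multiplicity, such that partners differ by at most $K^{-1/4-2\eta}$, and every unpaired eigenvalue or root has modulus at most $K^{-1/4-\eta}$.*

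The version for finite truncations is given at the end of Sec. IV. To state the converse, put
$$x=\arccos(-3/K),\qquad y=x+\sqrt{K^2-9},$$
and consider the values of $K$ for which
$$2(y-x)+K\sin y\in2\pi\mathbb Z,\qquad|\sin K|\ge1/2. \tag{4}$$
Since $\cos y=-\sin K+O(1/K)$, they have spacing $O(1/K)$ in each interval where $|\sin K|\ge1/2$.

**Theorem 2 (optimality).** *Let $s=1$, $11/8<A\le7/5$ and $\sigma=K^{-A}$. As $K\to\infty$ through the solutions of (4), the spectral radius of $\hat U$ on functions of zero mean is*
$$K^{-(5-2A)/9+o(1)}.$$
*This exceeds all the roots (2) by a power of $K$, so Theorem 1 is false for every $A>11/8$.*

**Theorem 3 (gap and diffusion modes).** *Let $A<2$. There are $\eta,t_0>0$ such that the following holds under (3) for large $K$. For $s=1$, the spectral radius on functions of zero mean is at most $K^{-\eta}$. For any $s$ and any integer $k$ with $|k|K/s\le t_0$, restrict $\hat U$ to the functions $e^{ikJ/s}\phi$, where $\phi$ has period $2\pi$ in both variables. The spectrum in $|z|>3/4$ is one simple eigenvalue,*
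$$z_k=\exp\left(-\frac{Dk^2}{s^2}+O\Big(\frac{k^4K^4}{s^4}\Big)\right),\qquad D=\frac{K^2}{4}\left(1-2J_2(K)e^{-\sigma^2}+O(K^{-1+\epsilon})\right),$$
*for every $\epsilon>0$.*

Estimating the Bessel expansion term by term costs about $(K\sigma)^{-1/2}$ per step, which is smaller than $K^{-1/4}$ only for $\sigma\gg K^{-1/2}$. Weaker noise requires cancellations, and these are obtained by the following scheme:

1. Reduce the eigenvalue problem to operators describing the first return to functions of $\theta$ alone.
2. Resolve the frequency and the position at each step into dyadic scales.
3. Sum over the frequencies, so that each term is bounded by the volume of a set of approximate orbits.
4. Estimate these volumes for all possible sequences of scales.

The expansion over frequency paths is due to [3], and the leading path was identified in [2]. Step 1 is the usual projection technique, used for resonances in [5,13]. The competition between bifurcating orbits that selects the exponent is familiar from semiclassical theory [14].

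Step 1 is carried out in Sec. II, and the volume estimates are developed in Sec. III. The three theorems are proved in Secs. IV, V and VI. Sec. VII contains the conclusions.

## II. The Frobenius-Perron Operator and its Return Operators

Two standard estimates will be used [15]. Suppose $|h^{(d)}|\ge M$ on an interval. Then the set where $|h|\le\delta$ has length at most $C(\delta/M)^{1/d}$. If $d\ge2$, van der Corput's lemma also gives $|\int\chi e^{ih}|\le CM^{-1/d}$, for cutoffs $\chi$ of bounded size and total variation.

Let $s=1$ and
$$f(\theta)=2\theta+K\sin\theta,\qquad B_k(\nu)=\int e^{i(kf(\theta)-\nu\theta)}\frac{d\theta}{2\pi}=J_{\nu-2k}(kK).$$
The adjoint $P=\hat U^\dagger$ is a real operator and has the same eigenvalues as $\hat U$. In the basis $|k,k'\rangle=e^{i(k'-k)\theta+ikJ}$, Eq. (1) gives $P=HS$, where
$$S|k,k'\rangle=e^{-\sigma^2(k'-k)^2/2}|k,k'\rangle,\qquad H|k,k'\rangle=\sum_{k''}B_{k'}(k+k'')|k',k''\rangle,$$
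and $H$ is unitary. Let $V$ be the restriction of $S^{1/2}HS^{1/2}$ to functions of zero mean. It is a contraction, and it has the same nonzero spectrum and multiplicities as $P$ on that space.

The operator $V$ consists of orthogonal blocks, labeled by $k'$. Since $\max(|f''|,|f'''|)\ge K/\sqrt2$, van der Corput's lemma bounds the Hilbert-Schmidt norm of a block with $k'\ne0$ by
$$C\sigma^{-1}|k'K|^{-1/3}. \tag{5}$$
This remains true if a cutoff is inserted in the integral $B_{k'}$. The block $k'=0$ has Hilbert-Schmidt norm at most $C\sigma^{-1/2}$. Hence $V$ is in the fourth Schatten class. If $\varrho$ is its spectral radius, the theorems of Weyl and Lidskii [16] give
$$|\operatorname{tr}V^n|\le C\sigma^{-4}\varrho^{\,n-4},\qquad n\ge4. \tag{6}$$

Let $\Pi$ project on the states $|0,k\rangle$ with $k\neq0$, and let $Q=1-\Pi$. Then $\Pi V\Pi=0$. The return operators are
$$T_m=\Pi V(QV)^m\Pi,\qquad m\ge1.$$
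Suppose $|z|$ exceeds the spectral radius of $QVQ$. By the Schur complement formula, $z-V$ is invertible exactly when
$$z^2-T_1-\sum_{m\ge2}z^{1-m}T_m \tag{7}$$
is invertible on the range of $\Pi$.

Since $B_0(\nu)=\delta_{\nu0}$, the only paths contributing to $T_1$ are $|0,k\rangle\to|k,0\rangle\to|0,-k\rangle$. Therefore
$$T_1|0,k\rangle=\mu_{|k|}|0,-k\rangle.$$
This operator is self-adjoint with eigenvalues $\pm\mu_k$, and it produces (2). It remains to bound the other $T_m$.

## III. The Frobenius-Perron Operator Resolved by Scales

### A. Patterns

A matrix element of $V^n$ is a sum, over strings of frequencies, of
$$\Gamma(k)\prod_{j=1}^nB_{k_j}(k_{j-1}+k_{j+1}).$$
The product $\Gamma$ of the Gaussian factors equals $\langle e^{ik\cdot\zeta}\rangle$, where $\zeta$ is a centered Gaussian vector with variances $O(\sigma^2)$.

An index $j$ will be called a *site*. It is *null* if $k_j=0$. Two null sites are never adjacent, because the constant state has been removed. Writing each $B$ as an integral and regrouping the phases gives
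$$\sum_k\Gamma(k)\int\prod_je^{ik_jE_j}\frac{d\theta_j}{2\pi},\qquad E_j=f(\theta_j)-\theta_{j-1}-\theta_{j+1}\pmod{2\pi}. \tag{8}$$
Three versions of (8) are needed.

- An *excursion* has non-null sites $1,\dots,m$ and null ends $0,m+1$. As a function of $\theta_0,\theta_{m+1}$, (8) is then the kernel of $T_m$, up to a reflection.
- A *closed string* has its sites taken modulo $n$, and gives $\operatorname{tr}V^n$.
- An *open string* gives a matrix element of $V^n$. Only $k_2,\dots,k_{n-1}$ are summed, and the outer sites supply a phase factor.

The length of a string is always fixed while $K\to\infty$. The notation $X\lesssim Y$ means $X\le K^{o(1)}Y$, and $X\approx Y$ means that this holds in both directions.

At each non-null site insert a smooth dyadic partition of the frequencies, with $|k_j|$ of order $N_j$. Next insert a smooth partition of the circle, adapted to the two zeros $c_\pm=\pm\pi/2+O(1/K)$ of $f'$. It is formed from differences of bump functions centered at $c_\pm$, with widths in $2^{\mathbb Z}K^{-1/2}$, down to the width closest to $(KN_j)^{-1/2}$. Each piece is supported in an interval $Z_j$ of length of order $\rho_j$. Either $Z_j$ is an innermost interval, or $|f'|$ is of order $K\rho_j$ on it. At a null site put $N_j=\rho_j=1$ and let $Z_j$ be the circle.

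A choice of these data at all sites is a *pattern*. By (5), frequencies above a sufficiently large power of $K$ may be dropped, with an error smaller than any prescribed power. There remain $(\ln K)^{O(1)}$ patterns, so it suffices to estimate the worst one. From any sequence of parameters and patterns one can extract a subsequence along which
$$\sigma\approx K^{-\alpha},\qquad N_j\approx K^{a_j},\qquad\rho_j\approx K^{-r_j}.$$
All estimates are made along such sequences. An inequality between exponents that is strict along every such sequence holds with a uniform margin, because the upper limit is attained along one of them.

Put $l_j=1-r_j$. A non-null site has $0\le r_j\le(1+a_j)/2$. It is *flat* if $r_j=(1+a_j)/2$, and *sloped* otherwise. At a sloped site $|f'|\approx K^{l_j}$ on $Z_j$. A site is *critical* if $r_j>1/2$, and *remote* if $r_j=0$. Null sites are remote.

**Lemma 1.** *It suffices to consider patterns with the following properties.*

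*(a) $a_j\le\alpha\le A$ at all sites.*

*(b) Every sloped site $j$ has a neighbor $j'$ with $a_{j'}\ge a_j+l_j$.*

*(c) Every critical site has a remote neighbor.*

*In an open string, (c) is asserted only for the summed sites. Up to errors smaller than any power of $K$, the contribution of such a pattern is bounded by a constant times its weight*
$$W=\prod_jN_j\cdot\operatorname{vol}\{\theta:\ \theta_j\in Z_j,\ |E_j|\lesssim1/N_j\}. \tag{9}$$

*Proof.* If (b) fails, the phase $k_jf(\theta_j)-(k_{j-1}+k_{j+1})\theta_j$ has derivative of order $N_jK\rho_j$ on $Z_j$. Each integration by parts gains $(N_jK\rho_j^2)^{-1}$, which is a negative power of $K$. The pattern is therefore negligible.

For fixed $\zeta$, the sum over $k_j$ is bounded by $C_MN_j(1+N_j|E_j+\zeta_j|)^{-M}$ for every $M$, with distances taken on the circle. This confines the integral to $|E_j|\lesssim1/N_j+\sigma$, and gives (9) when (a) holds.

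Suppose that (a) holds or that $\alpha>0$, and let $j$ be critical. Then $a_j>0$. Up to a negative power of $K$, we have $E_j=0$ and $f(\theta_j)=f(c_\pm)=\pm K$ modulo $\pi$. If neither neighbor is remote, then $\theta_{j-1}+\theta_{j+1}=0$ modulo $\pi$ to the same accuracy. This contradicts (3), and (c) follows.

Finally, suppose some $a_j>\alpha$. The factor $\Gamma$ is negligible unless adjacent frequencies differ by $\lesssim1/\sigma$. Hence all the $a_j$ are equal and there is no null site. By (b) all sites are critical, which contradicts (c) if $\alpha>0$. If $\alpha=0$, Eq. (5) bounds the contribution to the norm of $V^n$ by $K^{-n/3+o(1)}$. This is better than any bound needed below. Closed strings will be used only with $\alpha>0$. ∎

For each sloped site choose one neighbor as in (b), and say that the site *points* to it. Note that every non-null site satisfies
$$r_j\ge\min\Big\{\tfrac{1+a_j}2,\ 1+a_j-\max(a_{j-1},a_{j+1})\Big\}. \tag{10}$$

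A weight is said to have *exponent* $w$ if it is $\lesssim K^{-w}$. One elementary way of estimating it will be called *peeling*. If the end $\theta_0$ is integrated, the successive integrations over $\theta_0,\dots,\theta_{i-1}$ use up the constraints on $E_1,\dots,E_i$ and cancel $N_1\cdots N_i$. Thus the sites $1,\dots,i$ together contribute the exponent $r_i$. What remains is the string starting at $i+1$, with its left end fixed.

### B. The structure of a pattern

From here through Sec. V it is assumed that $13/10\le A\le7/5$, which is no loss in Theorem 1. Put
$$b=\tfrac23(A-1)\in[\tfrac15,\tfrac4{15}].$$

A site that is neither null nor critical is of one of two kinds. It is *neutral* if it is flat, and then $a=0$, $r=1/2$. It is *expanding* if it is sloped, and then $l\ge1/2$ and $a\le7/5-l$. By (c), critical sites occur as *singles* or as adjacent *pairs*, and both outer neighbors of a pair are remote. Singles and pairs will be called *units*. A critical site has $-1/5\le l<1/2$.

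Lemma 1 has three further consequences.

**(F1)** An expanding site and its neighbor cannot point to each other, since their values of $l$ have a positive sum. The pointers from an expanding site therefore keep their direction. Since $3/2>7/5$, they reach a critical site $c$ after $p=1$ or $p=2$ expanding sites, and
$$a_c\ge\sum_{i=1}^pl_i=p-\sum_{i=1}^pr_i.$$
If $p=2$, then $r_1+r_2\ge3/5$, and so both $r_i\ge1/10$.

**(F2)** A sloped critical site points to a site with $a>1/2$, which is neither remote nor neutral. A sloped single thus points to an expanding site, where $a\le9/10$. Hence every single satisfies
$$r_c\ge\min\{(1+a_c)/2,\ a_c+1/10\},$$
and it is flat if $a_c\ge4/5$.

**(F3)** A sloped site of a pair points to its partner. Hence a site of a pair with $a\ge1$ has $l\le2/5$. If a pair has such a site, then its site with the larger $a$ has $l\le0$.

### C. The volume estimate

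Write $l^+=\max(l,0)$. A pair is a *cusp* if its two sites have $l_1=l_2=0$. Define
$$\omega=-b\ \text{ for a cusp},\qquad\omega=l_1^++l_2^+-\tfrac15\ \text{ for any other pair}.$$
A *matching* is a set of disjoint couples $(c,v)$, where $c$ is critical and $v$ is an adjacent noncritical site. The gain of a couple is
$$G(c,v)=\min(l_v,\,2r_c-1)-r_v.$$
For remote $v$ it equals $1-2l_c^+$.

**Lemma 2.** *Consider a segment of non-null sites whose two ends have fixed angles. For any matching within the segment, the weight has exponent*
$$\sum_{\rm noncritical}r_j+\sum_{\rm singles}l_c+\sum_{\rm pairs}\omega+\sum_{\rm matching}G, \tag{11}$$
*uniformly in the end angles. A pair cut by an end of the segment counts as a single. An end that is integrated over the circle may be matched like a remote site.*

*Proof.* Cut each $Z_j$ into *cells* of length at most $K^{-1/2}$, on which $f$ varies by at most $1$. A noncritical site has $\approx K^{l_j-r_j}$ cells of length $\approx K^{-l_j}$. A critical site has one cell. A product of cells is a *box*.

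Label the sites of each pair so that $l_1\ge l_2$. Call the pair *tight* if $l_1\le0$, or if both sites are sloped and $l_1+l_2\le0$.

*Step 1: coordinates.* Outside the tight pairs, put $u_j=E_j$ at sloped sites and $u_j=\theta_j$ at flat sites. The matrix $\partial E_i/\partial\theta_j$ on these sloped sites is tridiagonal. Its diagonal entries are $f'(\theta_j)$, and its entries between adjacent sites are $-1$.

Any two adjacent sites in this matrix have $l+l'>0$. Its determinant is therefore $(1+o(1))\prod f'(\theta_j)$. The same holds with divided differences in place of derivatives, so the change of variables is injective on a box.

Each site outside the tight pairs thus contributes $K^{-l_j}$ to the weight of a box. For a sloped site this is the inverse Jacobian, and for a flat site it is $N_j\rho_j$. A pair that is not tight has $l_1+l_2\ge\omega$.

An integrated end is cut into cells of length about $1/K$, with $u$ the position inside the cell. It then behaves like a remote expanding site.

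*Step 2: location.* Fix $u$, the cell of a noncritical site $v$, and the cells of its two neighbors. Then $\theta_v$ is determined within $K^{-1/2-l_v+o(1)}$. Indeed, either $\theta_v$ is known exactly, or $f(\theta_v)$ is known within $O(K^{-1/2})$. The uncertainty is always $\lesssim K^{-1}$, and it is $\lesssim K^{-3/2}$ if $v$ is remote.

*Step 3: tight pairs.* Fix $u$ and a box. Since $K^{-3/2}\ll1/N_j$, the angles of the two neighbors of a tight pair may be replaced by constants $t_1,t_2$. The tight pairs then decouple from each other.

For fixed $E_1$ we have $\theta_2=f(\theta_1)-t_1-E_1$ and $E_2=h(\theta_1):=f(\theta_2)-\theta_1-t_2$. The admissible $\theta_1$ fill a bounded number of intervals. With subscripts denoting evaluation at $\theta_1$ or $\theta_2$,
$$h'=f_1'f_2'-1,\qquad h''=f_2''f_1'^2+f_2'f_1'',\qquad h'''=3f_1'f_1''f_2''+f_2'''f_1'^3+f_2'f_1'''.$$
Here $|f''_i|\approx K$ and $|f'''_i|\le|f'_i|+2$. The weight of the pair is $\lesssim N_2$ times the largest length of the set $|h|\lesssim1/N_2$. There are three cases.

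- If $l_1>0$, then $|h''|\approx K^{1+2l_1}$. The weight is $\lesssim(N_2/K)^{1/2}K^{-l_1}\lesssim K^{1/5-l_1}$.
- If $l_1\le0$ and $l_2<0$, then $|h'|\approx1$. The weight is $\lesssim1$.
- For a cusp, $|h'|\ge1/2$ wherever $|f_1'|\sup_{Z_2}|f'|\le1/2$. Elsewhere $|f_1'|\approx1$, so $|h'''|\approx K^2$. The weight is $\lesssim1+(N_2/K)^{2/3}\lesssim K^b$.

In each case the exponent is at least $\omega$.

*Step 4: the number of boxes.* Counting all boxes gives (11) without its last sum. For fixed $u$, however, only boxes compatible with the constraints need to be counted.

Let a single $c$ be matched to $v=c-1$; the other side is symmetric. Given the cells at $c+1$ and $c+2$, Step 2 locates $\theta_{c+1}$ within $K^{-1+o(1)}$. Both $1/N_c$ and the variation of $f$ on $Z_c$ are $\lesssim K^{1-2r_c}$. The constraint on $E_c$ therefore leaves $\lesssim\max(1,K^{l_v+1-2r_c})$ cells for $v$. This is a gain of $K^{-G(c,v)}$.

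For a pair, let $v_i$ be the outer neighbor of site $i$. The constraint on $E_1$ confines $\theta_{v_1}$ to an interval of length $\lesssim K^{2l_1-1}+K^{l_2-1}$. This meets $\lesssim K^{2l_1^+}$ cells, which is the asserted gain.

In the same way, $v_2$ has $\lesssim K^{2l_2^+}$ cells once $\theta_1$ is known within $K^{-1+o(1)}$. This knowledge is automatic if $l_1\le0$ or if site 1 is flat. Otherwise $E_1$ is known within $1/K$, for one of two reasons. If the pair is not tight, $E_1=u_1$. If it is tight, site 2 points to site 1, and $a_1\ge a_2+l_2>1-l_2>1$. Given the cell of $v_1$, we then know $f(\theta_1)$ within $K^{l_2^+-1+o(1)}$. Since $l_1\ge l_2^+$, this locates $\theta_1$ as required.

In these counts, a site matched to a critical site on its right requires only cells further to the right. Each of those cells is unrestricted, or is restricted unconditionally, or again requires only cells further to the right. The same holds with left and right exchanged. There is thus no circular dependence, and the gains multiply. ∎

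## IV. The Fast Relaxation Modes

Consider a pattern of an excursion. Let $L$ be an exponent of its weight with $\theta_0$ integrated and $\theta_{m+1}$ fixed. Let $R$ be an exponent with the roles reversed. By Schur's test, the pattern contributes $\lesssim K^{-(L+R)/2}$ to $\|T_m\|$.

**Lemma 3.** *The exponents can be chosen so that*
$$L+R\ge\frac{m+1}2+\frac{n_0}2+\sum_{\rm units}\Delta, \tag{12}$$
*where $n_0$ is the number of bonds $(j,j+1)$ joining two neutral sites, and the numbers $\Delta$ have the following properties.*

*(i) A cusp has $\Delta\ge\min(\frac1{20},\frac12-2b)$. A cusp next to a null site has $\Delta\ge\frac1{20}$.*

*(ii) Every other unit has $\Delta>0$, except that $\Delta=0$ in the pattern $m=3$, $a=r=(0,1,0)$. If $m>3$ and such a unit contains a site with $a\ge1/2$, then $\Delta\ge\frac1{20}$.*

*Proof.* Charge $1/2$ to each of the $m+1$ bonds. In (11) a noncritical site contributes $r$ to $L$ and $r$ to $R$; credit one copy to each of its two bonds. A bond between noncritical sites then has balance $r+r'-1/2$. There are four kinds of such bonds.

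- One site is neutral. The balance is nonnegative, and it equals $1/2$ if both are neutral.
- One site points to the other. The balance is at least $1/10$, by (F1).
- Both sites are expanding and point away from each other. Each receives the *debt* $(1/4-r)^+$, which is passed to the unit at the end of its pointers. If $p=2$, the debt is first offset against the bond between the two expanding sites of the chain. This leaves at most $3/20-1/10=1/20$.
- The bond joins an end to an expanding site. The unit reached by the pointers from that site is said to be *anchored* at this end. All sites and bonds in between are counted with the unit.

The number $\Delta$ is the contribution of a unit to $L+R$, plus the credits on its bonds, less its charges and debts. The debt on either side is at most $1/4$.

By default, a critical site is matched to its left neighbor in $L$ and to its right neighbor in $R$, whenever that neighbor is noncritical. A neighbor on the side of a debt or of an anchor touches no other critical site. It may therefore be used in both $L$ and $R$.

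**1. A single that is not anchored.** Let $v$ be a remote neighbor of $c$, and $v'$ the other neighbor.

If $v$ brings a debt, then $a_c\ge1$ and $c$ is flat. Using $v$ in both matchings gives
$$\Delta\ge2(2-r_c)-1-\tfrac12\ge\tfrac1{10}.$$

Otherwise use the default matchings, and let $d$ be the debt on the side of $v'$. Since $r_c\le6/5$,
$$\Delta=\min(r_c,2-r_c)+\min(r_c,1+l_{v'}-r_c)-1-d\ \ge\ \min\big(2r_c-1,\ l_{v'}-\tfrac25\big)-d.$$
The last minimum is positive, and by (F2) it is at least $1/10$ if $a_c\ge1/2$. A positive debt forces $a_c\ge1/2$, so this settles the case $d\le1/20$. A larger debt equals $l_{v'}-3/4$ and forces $a_c\ge3/4$. Then $r_c\ge17/20$ and $\Delta\ge7/20$.

**2. A single anchored at one end,** say the left, through $p$ expanding sites. If its left neighbor is remote, then $a_c\ge1$. Otherwise its right neighbor is remote, and it can point to neither neighbor. In both cases it is flat.

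In $L$, peel through $c$. In $R$, match $c$ to a remote neighbor. The unit has $p+2$ bonds, so
$$\Delta\ge r_c+\Big(\sum r_i+l_c+\min(1,a_c)\Big)-\frac{p+2}2-\frac14\ge\frac14.$$
The last step uses $\sum r_i\ge(p-a_c)^+$, and $1\le a_c\le7/5$ when $p=2$.

**3. A single anchored at both ends.** One side consists of a single remote site, so $a_c\ge1$ and $c$ is flat. Let the other side have $p$ sites. Peeling through $c$ in both $L$ and $R$ gives
$$\Delta=1+a_c+\sum r_i-\frac{p+3}2.$$
For $p=2$ this is at least $1/2$. For $p=1$ it equals $a_c-1+r_1$, which vanishes only in the exceptional pattern.

**4. A pair that is not anchored.** The default matchings give $2\omega+G_1+G_2-3/2$. This equals $1/2-2b$ for a cusp and $1/10$ otherwise.

If side $i$ has a debt, use its neighbor in both matchings. This adds $G_i-1/4=3/4-2l_i^+$, which is at least $-1/20$ by (F3). It equals $3/4$ for a cusp, and it equals $3/4$ on at least one side when both sides have debts.

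If a cusp without debts is next to an end, peel its first site from that end. This gives $r_1+l_2=1$ in place of $\omega+G_1=1-b$. Hence $\Delta\ge1/2-b$.

**5. An anchored pair.** One of its sites has $a\ge1$, so by (F3) one of them has $l\le0$. Matching both sites therefore gives
$$\omega+G_1+G_2\ge\tfrac{13}{10}.$$
If the pair is anchored at both ends, use this in both $L$ and $R$. Then $\Delta\ge26/10-5/2=1/10$.

If it is anchored only at the left, use this in $R$. In $L$, numbering the sites from the left, peel through site 2 or through site 1. The exponents are $r_2$ and $r_1+l_2$, and one of them is at least $1$. Hence $\Delta\ge1+13/10-2-1/4=1/20$. ∎

The same accounting applies to a long open string. Cut it at its null sites. Integrate each null angle with the piece on its right to obtain $L$, and with the piece on its left to obtain $R$. Only a bounded number of sites at the two outer ends are left unaccounted for. The pattern therefore contributes
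$$\lesssim K^{\,C-n/4-n_0/4-\frac12\sum\Delta}, \tag{13}$$
with $C$ independent of $n$. By Lemma 1(a), only $\lesssim K^{2A}$ basis states matter. After increasing $C$, Eq. (13) thus bounds the contribution to the norm and to the trace as well.

**Proposition 4.** *If $A<11/8$, there is $\epsilon>0$ such that, for large $K$, the spectral radius of $QVQ$ is at most $K^{-1/4-\epsilon}$, and*
$$\|T_m\|\le K^{-(m+1)(1/4+\epsilon)}\qquad\text{for all }m\ge2.$$

*Proof.* The condition $A<11/8$ is exactly $1/2-2b>0$.

Consider first a string without null sites. By Lemma 1(c) and (F1), each bond either joins two neutral sites or lies within three sites of a critical site with $a\ge1/2$. So $n_0/4+\frac12\sum\Delta$ grows linearly with $n$. By (13), there are a fixed $n$ and $\epsilon>0$ with
$$\|(QVQ)^n\|\le K^{-n(1/4+2\epsilon)}.$$
Since $\|T_m\|\le\|(QVQ)^{m-1}\|$, this proves the claim for all $m$ beyond a fixed bound.

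For each of the remaining $m\ge2$, Lemma 3 gives $L+R>(m+1)/2$, apart from the exceptional pattern. (If there is no unit, all sites are neutral and $n_0\ge1$.) The margin is uniform, as explained in Sec. III A.

In the exceptional pattern, $k_1$ and $k_3$ take only $K^{o(1)}$ values, so it suffices to bound one matrix element. Sum over $k_2$ and use the variables $\theta_1,\theta_2,E_2$. Then $\theta_3=t-\theta_1$, where $t=f(\theta_2)-E_2$ satisfies $|\sin t|\approx1$ by (3). The phase in $\theta_1$ is a linear function plus
$$K[k_1\sin\theta_1+k_3\sin(t-\theta_1)].$$
This is a sinusoid of amplitude at least $K|\sin t|$. By van der Corput's lemma, the integral over $\theta_1$ is $\lesssim K^{-1/3}$. The integral over $E_2$ cancels $N_2$, and the integral over $\theta_2$ gives $K^{-1}$. The total is $\lesssim K^{-4/3}$, which is smaller than the required $K^{-1}$. Decreasing $\epsilon$ completes the proof. ∎

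**Proof of Theorem 1.** Put $\eta=\epsilon/4$. Let $\mathcal D$ be the union of the disc $|z|\le\frac12K^{-1/4-\eta}$ and the closed discs of radius $\delta=K^{-1/4-7\eta}$ around the roots (2).

Outside $\mathcal D$, the distance from $z^2$ to the spectrum of $T_1$ is at least $\delta|z|$. The sum in (7) has norm at most $2K^{-3/4-12\eta}/|z|$. The ratio of the second quantity to the first is at most $8K^{-3\eta}$. Since $T_1$ is self-adjoint, (7) is invertible there.

To count multiplicities, multiply the matrix elements of $V$ from $|0,k\rangle$ to $|k,k'\rangle$, $k'\ne0$, by $\tau\in[0,1]$. This leaves $T_1$ and $QVQ$ unchanged and multiplies the other $T_m$ by $\tau$. The spectrum therefore stays in $\mathcal D$. The number of eigenvalues in each component of $\mathcal D$ not containing $0$ is then independent of $\tau$.

At $\tau=0$, the states $|0,\pm k\rangle$, $|\pm k,0\rangle$ form invariant cycles of length four, whose eigenvalues are the roots (2). On the quotient by these states, the nonzero spectrum is that of $QVQ$, which lies in the central disc. Hence each of the components in question contains as many eigenvalues of $V$ as roots.

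Only $O(K^{4\eta})$ of the small discs extend beyond the central one. These components thus have diameter $O(K^{-1/4-3\eta})$, and the central component lies in $|z|\le K^{-1/4-\eta}$. ∎

**Truncation in place of noise.** Replace $S^{1/2}$ by the diagonal matrix $\chi(\sigma k,\sigma k')$. Here $\chi$ is a fixed smooth, even, compactly supported function, with $0\le\chi\le1$ and $\chi=1$ near the origin. The result is a finite truncation of the noiseless operator, of dimension $O(\sigma^{-2})$.

Lemma 1(a) is now automatic. Since $\Gamma$ is smooth on the scale $1/\sigma$, Poisson summation again gives (9). The rest of the proof is unchanged. Theorem 1 therefore holds for this matrix, with $e^{-\sigma^2k^2}$ in (2) replaced by $\chi(0,\sigma k)^2\chi(\sigma k,0)^2$.

## V. Breakdown at a Bifurcation of Period Three

**Proof of Theorem 2.** Put $\gamma=(1-b)/3=(5-2A)/9$, so that $\gamma<1/4$. Call a cusp *inner* if neither of its neighbors is null, and let $q$ be the number of inner cusps in a pattern. By Lemma 3, they have $\Delta\ge6\gamma-3/2$, and all other units have $\Delta\ge0$. The exponent in (13) is therefore at least
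$$\gamma n+(n-3q)(\tfrac14-\gamma)-C. \tag{14}$$
Since $3q\le n+O(1)$ and $n$ is arbitrary, $\varrho\le K^{-\gamma+o(1)}$.

The lower bound is obtained from $\operatorname{tr}V^n$, where $n$ is a large fixed multiple of $3$.

*The dominant patterns.* Call a closed pattern *perfect* if $3q=n$. We claim that every other pattern contributes $\lesssim K^{-\gamma n-(1/4-\gamma)}$. This follows from (14) if $n-3q$ exceeds a suitable constant.

Otherwise, since $n$ is large, there are three inner cusps in a row, separated by single remote sites $v,v'$. Fix $E_v$, $E_{v'}$ and the cells of $v,v'$. By Step 4 of Lemma 2 there are $K^{o(1)}$ choices of these cells. By Step 2 the two angles may then be frozen in the constraints of their neighbors.

The weight now factorizes. The middle cusp, together with $v$ and $v'$, has exponent $2-b$, and the rest is a string with fixed ends. Compared with Lemma 3, the middle cusp gains $1$ in $L$ and $1$ in $R$. Each of the two flanking cusps loses one matching of gain $1$. Thus (14) holds with $C=0$, which proves the claim.

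*Reduction to a positive integral.* Let $\chi_0$ be the sum of the two bump functions of width $K^{-1/2}$ at $c_\pm$. For every $N_j$ it is a sum of pieces of the partition of the circle. Let $I$ be the closed sum (8) over all $k\in\mathbb Z^n$, with $\chi_0(\theta_j)$ inserted at the sites $j\not\equiv0\pmod3$. It converges absolutely, by the block estimates of Sec. II.

In $I$, a site that has $k_j=0$ and carries the cutoff obeys all the estimates of a neutral site. The claim therefore applies to the patterns of $I$ as well. Each perfect pattern of the trace occurs in exactly one of the three cyclic shifts of $I$. Consequently
$$\operatorname{tr}V^n=3I+o(K^{-\gamma n}). \tag{15}$$

Here $\zeta_j=\xi_j-\xi_{j-1}$, with indices modulo $n$. Add to $\zeta_n$ an independent Gaussian with density $\delta_\tau$ and variance $\tau^2$. Poisson summation gives
$$I=\lim_{\tau\to0}\int\prod_{j\not\equiv0}\chi_0(\theta_j)\;p_\tau(E_1,\dots,E_n)\,d\theta,$$
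where $p_\tau$ is the periodization of $p(E_1,\dots,E_{n-1})\,\delta_\tau(\sum_jE_j)$. The function $p$ is a nondegenerate Gaussian density. It is at least $c\,\sigma^{1-n}$ when all its arguments are $O(\sigma)$. The integrand is nonnegative, so any part of the domain gives a lower bound.

*The bifurcating orbit.* By (4), $f(x)=x+y$ and $f(y)=2x$ modulo $2\pi$. Thus $(x,x,y)$ is a periodic orbit. Moreover $f'(x)=-1$, and $|f'(y)|$ is of order $K$.

Put $F=f-y$ and $h(\theta)=F(F(\theta))-\theta$. From $F(x)=x$ and $F'(x)=-1$ it follows that $h(x)=h'(x)=h''(x)=0$. Hence
$$|h(\theta)|\le CK^2|\theta-x|^3\qquad\text{for }|\theta-x|\le1/K.$$
Restrict the angles as follows.

- For each of the $n/3$ pairs, require $|\theta_1-x|\le(\sigma/K^2)^{1/3}$ and $|\theta_2-F(\theta_1)|\le\sigma$. On this set $\chi_0=1$.
- At each site $j\equiv0$ with $j<n$, take $\theta_j$ near $y$ with $|E_j|\le\sigma$. This is an interval of length of order $\sigma/K$, within $O(K^{-2})$ of $y$.
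- Integrate $\theta_n$ against $\delta_\tau(\sum E_j)$. The argument has derivative of order $K$ and vanishes within $O(K^{-2})$ of $y$. This gives at least $c/K$.

Since $K^{-2}\ll\sigma$, all the $E_j$ are $O(\sigma)$ on this set. Therefore
$$I\ge c\,\sigma^{1-n}\big(\sigma^{4/3}K^{-2/3}\big)^{n/3}(\sigma/K)^{n/3-1}K^{-1}=c\,K^{-\gamma n}.$$
By (6) and (15), $\varrho^{\,n-4}\ge c\,\sigma^4K^{-\gamma n}$. Since $n$ can be taken arbitrarily large, $\varrho\ge K^{-\gamma-o(1)}$. ∎

## VI. The Diffusion Modes

**Proof of Theorem 3.** Only Sec. III A is used, and it is valid for every $A$. We may assume $1\le A<2$. Put $d=1-A/2$.

*The gap.* In an open string, integrate the angles successively from the right. The integral over $\theta_{j+1}$, multiplied by $N_j$, is $\lesssim\min(1,N_j\rho_{j+1})$. Do the same from the left and take the geometric mean. The weight has exponent
$$\frac12\sum_{|i-j|=1}(r_j-a_i)^+-C.$$

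Every interior stretch of fifteen sites contributes a term that is at least $d$. Suppose first that some non-null site $i$ has $r_i<d$. It is sloped, so it points to a site $j$. By (10),
$$r_j\ge1+a_j-A\ge a_i+2-A-r_i>a_i+d.$$

Suppose next that all non-null sites have $r\ge d$. A null site and its neighbor then give such a term. If there is no null site, a neutral site and its neighbor give one. If there is neither, then no site is remote, so no interior site is critical, and all interior sites are expanding. This is impossible, because four successive pointers would raise $a$ by at least $2>A$.

It follows that $\|V^n\|\le K^{C-cn}$ for every fixed $n$ and large $K$, with $c>0$ and $C$ independent of $n$. This proves the gap. Since $P^{n+1}=HS^{1/2}V^nS^{1/2}$ on functions of zero mean, a fixed power of $P$ has norm at most $K^{-2}$ there.

*The correlations.* Let $\mathcal C(n)=\langle\sin\theta,P^n\sin\theta\rangle$. Since $\sin\theta$ is an eigenfunction of $S$, one may replace $P$ by $V$. Thus
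$$\mathcal C(0)=\tfrac12,\qquad\mathcal C(1)=0,\qquad\mathcal C(2)=-\tfrac12\mu_1.$$
For fixed $n\ge3$, expand $\mathcal C(n)$ in products of return operators. The term containing only $T_1$ is $O(1/K)$. Every other term contains an excursion with $m\ge2$.

In that excursion take a site with the largest exponent $a$. By (10), it has $r\ge\min\{(1+a)/2,1\}$, and a neighbor in the excursion has $r'\ge\min\{1/2,(1-a)^+\}$. So $r+r'\ge1$. Both ends of the string are integrated, and peeling from both sides up to these two sites gives the exponent $r+r'$.

Hence $|\mathcal C(n)|\lesssim1/K$ for each fixed $n\ge3$. The gap bounds the sum over all $n$ beyond a fixed value by $O(K^{-2})$. Altogether,
$$\mathcal C(0)+2\sum_{n\ge1}\mathcal C(n)=\tfrac12\left(1-2\mu_1+O(K^{-1+\epsilon})\right). \tag{16}$$

*The eigenvalues.* On the functions $e^{ikJ/s}\phi$, the adjoint of $\hat U$ acts as $\phi\mapsto e^{it\sin\theta}P\phi$, where $t=kK/s$. By the gap, the resolvent of $P$ is bounded on the region $|z|\ge3/4$, $|z-1|\ge1/8$, uniformly in $K$ and $\sigma$.

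Analytic perturbation theory therefore gives, for complex $t$ in a fixed disc, exactly one eigenvalue $z(t)$ in $|z|>3/4$. It is simple, analytic and uniformly close to $1$. It is even in $t$, by the symmetry $(\theta,J)\to(-\theta,-J)$, and hence it is real for real $t$. The second order formula reads
$$\ln z(t)=-\frac{t^2}2\Big(\mathcal C(0)+2\sum_{n\ge1}\mathcal C(n)\Big)+O(t^4).$$
Substitution of (16) completes the proof. ∎

## VII. Summary

The heuristic calculation of the resonances of the kicked rotor has been turned into a set of theorems, valid for large $K$ with $|\sin K|\ge1/\ln K$. With $\sigma=K^{-A}$, the conclusions are:

1. For $A<11/8$, the Bessel formula gives the leading nontrivial resonances and all others of the same order, with their multiplicities. Noise and smooth truncation lead to the same formula.
2. For $11/8<A\le7/5$, there are arbitrarily large $K$ at which a bifurcating orbit of period three controls the relaxation. The leading nontrivial eigenvalue then has modulus $K^{-(5-2A)/9+o(1)}$.
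3. For $A<2$, relaxation on the torus $s=1$ has a rate at least proportional to $\ln K$. The diffusion modes have the Rechester-White coefficient, with relative error $O(K^{-1+\epsilon})$.

In [1] the resonance picture is limited by sticking to regular structures. Theorems 2 and 3 show that the formula for the fast modes can fail earlier, while relaxation is still rapid and the diffusion formula is still accurate.

The limit $\sigma\to0$ at fixed $K$ is not treated here. The optimality of $11/8$ refers to statements uniform in the values of $K$ allowed by (3). Whether the Bessel formula survives at weaker noise for most $K$, and whether the exponent $2$ in Theorem 3 can be raised, remain open.
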